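\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\wt}{\widetilde}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]

\begin{document}
\title{Twisted face-pairing 3-manifolds in six of the eight geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cannon, Floyd and Parry characterized the Heegaard diagrams produced by their twisted face-pairing construction. They asked which closed orientable 3-manifolds the construction produces, and in particular whether it produces the 3-torus. We show that it produces exactly the doubles of handlebodies twisted by positive multitwists, and that the 3-torus is not one of these. We then settle the question for all manifolds in six of the eight geometries. Exactly fourteen spherical manifolds, five Euclidean manifolds and five Nil manifolds fail to occur. For Sol and $\mathbf H^2\times\bR$ the failures form explicit infinite families.
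\end{abstract}
\maketitle

\section{Introduction}

Cannon, Floyd and Parry introduced twisted face-pairings in \cite{intro}, \cite{twisted} as a machine for producing closed 3-manifolds. The input is a faceted 3-ball, an orientation-reversing face-pairing on it, and a positive integer, the multiplier, for each edge cycle. One subdivides the edges as the multipliers dictate and composes each face-pairing map with a rotation through one edge. The quotient is always a closed orientable 3-manifold, called a twisted face-pairing manifold.

In \cite{heegaard} they found Heegaard diagrams and surgery descriptions for these manifolds. Theorem 5.3.1 of \cite{heegaard} recognizes the diagrams which arise: an irreducible diagram does so exactly when its Heegaard cylinders have integral shape. Since a manifold has infinitely many diagrams, this does not say which manifolds arise. They posed that problem and singled out the 3-torus. In \cite{bitwist} they proved that every closed orientable 3-manifold arises if negative multipliers are allowed, and they presumed that positive multipliers do not suffice. We know of no earlier proof that any manifold is missed.

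In this paper we pass from diagrams to manifolds. Theorem~\ref{thm:double} identifies the twisted face-pairing manifolds with the manifolds obtained by gluing a handlebody to its mirror image by a product of Dehn twists, all in one direction, along disjoint curves. No condition on the curves is needed.

The 3-torus makes a good preliminary example. A twisted double $M$ of a handlebody $H$ bounds the 4-manifold $X$ obtained from $H\times I$ by attaching 2-handles along the curves. Because the twists have one sign, $X$ is definite, and so every class in $H^1(M;\bZ)$ extends over $X$. Because $H^3(X)=0$, every product of three such classes vanishes. Hence the 3-torus is not a twisted face-pairing manifold.

Our main result, Theorems~\ref{thm:spherical}, \ref{thm:flat}, \ref{thm:nil} and \ref{thm:sol}, is the following classification of closed orientable manifolds. The notation is explained in Section~\ref{sec:building}.
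\begin{itemize}
\item Both $S^2\times\bR$ manifolds occur.
\item All spherical manifolds occur except fourteen, one of which is the Poincar\'e sphere.
\item A Euclidean or $\mathbf H^2\times\bR$ manifold occurs if and only if it is Seifert fibered over $\RP^2$ with exactly two singular fibers. So the Hantzsche--Wendt manifold is the only Euclidean manifold which occurs.
\item All Nil manifolds occur except five.
\item All Sol manifolds occur except the semi-bundles $Z(a,b,c,d)$ with $ad-bc=-1$ and $c\le\min(a,d)$.
\end{itemize}

Some of the positive statements are not new. Lens spaces, $S^2\times S^1$, the Heisenberg manifold, most Seifert manifolds and Sol examples were obtained or announced by Cannon, Floyd and Parry \cite{intro}--\cite{bitwist}, and positive rational framings appear in \cite{bitwist}. Our constructions also resemble the open books for plumbings in \cite{GM}.

For the negative statements we attach a graph to a twisted double. When a certain homology group vanishes, the Heegaard Floer correction terms are those of the cut lattice of this graph. This extends a theorem of Ozsv\'ath and Szab\'o on alternating links \cite{OSbranched}. We recover the graph from the correction terms by the method of Greene \cite{greene}; compare \cite{SW}. Our treatment of Klein bottles was suggested by \cite{LRS} and \cite{NW}. A twisted face-pairing rational homology sphere bounds definite 4-manifolds of both signs. Choe and Park \cite{CP} determined the spherical manifolds with this weaker property.

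We do not obtain a classification for the hyperbolic and $\wt{SL_2}$ geometries. Section~\ref{sec:examples} shows that each contains infinitely many manifolds which occur and infinitely many which do not.

\section{Twisted doubles}

All 3-manifolds are connected and orientable, and we reverse orientations freely. Faceted 3-balls are the general ones of \cite[Section 2]{heegaard}. We use the geometrization theorem and the standard facts in \cite{scott} without comment.

\subsection{Definition}\label{sec:def}

Let $H$ be an oriented handlebody. Let $\beta$ be a finite family of disjoint simple closed curves in $\partial H$, possibly parallel or inessential. We view $\beta$ as a link in the middle level of $\partial H\times I\subseteq\partial(H\times I)$. Each component has a \emph{frame} $(\mu,\lambda)$, consisting of its meridian and the longitude given by $\partial H$. Surgery with coefficient $p/q$ kills $p\mu+q\lambda$. The \emph{twisted double} $M(H,\beta)$ is the result of surgery with all coefficients 1. Equivalently, we cut the double of $H$ along $\partial H$ and reglue by the product of consistently directed Dehn twists along $\beta$.

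We use two moves at a curve $b$ of $\beta$.
\begin{itemize}
\item[(S)] Add a curve parallel to $b$ with coefficient 1.
\item[(P)] Let $\Pi$ be a pair of pants. Glue one vertical annulus of $\Pi\times I$ to a neighborhood of $b$ in $\partial H$. Give one of the other two boundary curves of $\Pi$ coefficient 1, and let the last take the place of $b$.
\end{itemize}
Move (P) adds a 1-handle to $H$. Each move adds to the exterior of $b$ a copy of $\Pi\times S^1$ with one boundary torus filled along a section, and this is just a collar. The fiber is $\lambda$ for (S) and $\mu$ for (P). So the moves change only the frame of $b$. Move (S) changes it to $(\mu+\lambda,\lambda)$, and move (P) changes it to $(\mu,\mu+\lambda)$.

\subsection{Building face-pairings from twisted doubles}

\begin{thm}\label{thm:double}
The following are equivalent for a closed 3-manifold $M$.
\begin{enumerate}
\item[i)] $M$ is a twisted face-pairing manifold.
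\item[ii)] $M$ is a twisted double $M(H,\beta)$.
\item[iii)] $M$ is obtained from the double of a handlebody $H$ by surgery with positive rational coefficients on disjoint curves in $\partial H$.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem 6.1.1 of \cite{heegaard} gives a twisted face-pairing manifold a Heegaard diagram $(S,\alpha,\tau(\alpha))$. Here $\tau$ is a product of consistently directed Dehn twists along disjoint curves, one for each edge cycle, raised to the multipliers. The last paragraph of the proof of \cite[Theorem 6.2.2]{heegaard} identifies $S$, $\alpha$ and these curves with the edge pairing surface of the untwisted face-pairing and its vertical and diagonal meridian curves. Replacing powers by parallel curves, we see that i) implies ii).

Coefficient $w$ after move (S) or (P) has the same effect as coefficient $w/(w+1)$ or $w+1$ before it. These two operations generate every positive rational from 1. So ii) and iii) are equivalent.

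Now let $M=M(H,\beta)$. Adding an inessential curve to $\beta$ does not change $M$. We may assume that $H$ has genus $g\ge1$, since genus 0 gives only $S^3$, which also comes from a longitude of a solid torus. Choose a basis $\alpha$ of meridian curves transverse to $\beta$. After finger moves of $\alpha$, every curve of $\beta$ meets $\alpha$. Cut $\partial H$ along $\alpha$ and collapse each boundary circle to a point. The arcs of $\beta$ become the edges of a graph in $S^2$ with $2g$ vertices.

If this graph is disconnected, then some arc missing its edges joins vertices in different components. Extend that arc slightly across $\alpha$ at both ends, and add the boundary of a thin neighborhood of it to $\beta$. This lowers the number of components, so we may assume that the graph is connected.

The dual cell structure on $S^2$ then defines a faceted 3-ball with $2g$ faces. Regluing along $\alpha$ defines an orientation-reversing face-pairing on it whose edge cycles correspond to the curves of $\beta$. Its edge pairing surface is $\partial H$, with vertical meridian curves $\alpha$ and diagonal meridian curves $\beta$. By the first paragraph, taking every multiplier to be 1 yields $M$.
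\end{proof}

\subsection{The 4-manifold of a twisted double}\label{sec:four}

Let $M=M(H,\beta)$, where $\beta$ has $n$ curves. We fix the following notation.
\begin{itemize}
\item $N$ is the 3-manifold obtained from $H$ by attaching 2-handles along $\beta$, and $G=\pi_1(N)$.
\item $X$ is the 4-manifold obtained from $H\times I$ by attaching 2-handles along $\beta$ with framing 1. So $\partial X=M$, and $X$ is homotopy equivalent to $N$.
\item $\Gamma$ is the graph with a vertex for each component of $\partial H\setminus\beta$ and an edge for each curve of $\beta$.
\end{itemize}
Move (S) subdivides an edge of $\Gamma$, move (P) doubles an edge, and neither changes $G$.

\begin{thm}\label{thm:four}
In this situation the following hold.
\begin{enumerate}
\item[i)] The map $\pi_1(M)\to G$ is onto. If $M$ is aspherical, then it is not injective.
\item[ii)] Every finite cover $\wt N$ of $N$ induces a cover $\wt M=M(\wt H,\wt\beta)$ of $M$, whose 4-manifold is the induced cover $\wt X$ of $X$.
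\item[iii)] $H_2(X)$ is the kernel of the map $\bZ^n\to H_1(H)$ given by $\beta$, and the intersection form is the dot product.
\item[iv)] Restriction $H^1(X;\bZ)\to H^1(M;\bZ)$ is an isomorphism. So $b_1(M)=b_1(N)$, and all triple cup products on $H^1(M;\bZ)$ vanish.
\end{enumerate}
\end{thm}
\begin{proof}
The handles of $X$ have index at most 2, so $\pi_1(M)\to G$ is onto and $H_3(X)=H^3(X)=0$. If $M$ were aspherical and the map were injective, then a homotopy equivalence $M\to K(G,1)$ would factor through $X$. This proves i). Statement ii) holds because the curves of $\beta$ lift to closed curves.

Attaching the 2-handles with framing 0 gives $N\times I$, whose intersection form is zero. Form the connected sum with a copy of $\mathbf{CP}^2$ on each core disk, and tube the disk to a projective line. This raises each framing to 1, and so it gives an embedding
\begin{equation}\label{eq:embed}
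X\subseteq (N\times I)\,\#\,n\mathbf{CP}^2 .
\end{equation}
The component of a class $x\in H_2(X)\subseteq\bZ^n$ in $H_2(n\mathbf{CP}^2)=\bZ^n$ is $x$ itself. This proves iii).

In particular the intersection form is nondegenerate. So $H_2(X;\bQ)\to H_2(X,M;\bQ)$ is onto, and $H_1(M;\bQ)\to H_1(X;\bQ)$ is injective. With i) this gives iv).
\end{proof}

\begin{cor}\label{cor:cup}
A twisted face-pairing manifold has no map of nonzero degree to a surface bundle over the circle with periodic monodromy and fiber of positive genus. A Euclidean or $\mathbf H^2\times\bR$ manifold with $b_1>0$ is not a twisted face-pairing manifold.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:four}, every homomorphism $\pi_1(M)\to\bZ$ factors through $G$, and so its finite cyclic covers are twisted doubles. Given a map as in the first statement, one of these covers maps with nonzero degree to the product of the fiber and a circle. It then has a nonzero triple cup product, which is impossible.

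A manifold as in the second statement is Seifert fibered with Euler number 0. If the base is orientable, then the manifold is itself such a surface bundle. Otherwise the base surface has nonorientable genus at least 2. A double cover coming from a homomorphism to $\bZ$ makes its Euler characteristic even. The orientation character then lifts to $\bZ$, so at most one more such cover makes the base orientable.
\end{proof}

\section{Building geometric manifolds from twisted doubles}\label{sec:building}

\subsection{Seifert manifolds}\label{sec:seifert}

We describe a Seifert manifold by its base surface and its unnormalized invariants. These are rational numbers whose denominators are the multiplicities of the fibers and whose sum is the Euler number $e$. For an integer $e_0$ and $0<r_i<1$, let $S(e_0;r_1,\dots,r_k)$ have base $S^2$ and invariants $e_0,-r_1,\dots,-r_k$. If $e>0$, then $|H_1|$ is $e$ times the product of the multiplicities. In this case the manifold bounds a positive definite star-shaped plumbing. The central weight is $e_0$, and the $k$ legs have weights at least 2, given by the continued fractions of the $1/r_i$.

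\begin{prop}\label{prop:seifert}
The following are twisted face-pairing manifolds:
\begin{enumerate}
\item[i)] a Seifert manifold over any surface with a nonempty list of invariants which are all positive;
\item[ii)] a Seifert manifold over $S^2$ with invariants $r,-r,w_1,\dots,w_l$, where every $w_i$ is positive.
\end{enumerate}
This includes $S(e_0;r_1,\dots,r_k)$ if $e_0\ge k\ge3$, and also if $e_0=k-1\ge2$ and two of the $r_i$ have sum 1.
\end{prop}
\begin{proof}
For i), let $H$ be the orientable $I$-bundle over a surface $F$ with boundary, and let $\beta=\partial F$. The exterior of $\beta$ is a circle bundle with fiber $\mu$, and the longitudes bound the section $F$. So the surgery coefficients are the Seifert invariants.

For ii), let $H$ be a fibered solid torus with invariant $r$, and let $\beta$ consist of $l$ fibers in $\partial H$. The double has invariants $r,-r$. Now the fiber is $\lambda$, and the new invariants are the reciprocals of the coefficients. In both cases Theorem~\ref{thm:double} applies.
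\end{proof}

The two $S^2\times\bR$ manifolds also occur. We obtain $S^2\times S^1$ from a solid torus with no curves, and $\RP^3\#\RP^3$ from a ball with two curves of coefficient 2.

We record the graph for $S(e_0;r_1,\dots,r_k)$ when $e_0\ge k\ge3$. Let $F$ be a sphere with $e_0$ holes. Give $k$ of them the coefficients $1-r_i$ and the rest coefficient 1. Then $G=1$. After moves (S) and (P), the graph consists of two vertices joined by $e_0-k$ edges and by $k$ networks. We call it the \emph{star graph}. If $r_i=1/m$, then the $i$th network is one edge in series with $m-1$ parallel edges. If $r_i=1-1/m$, then it is a path of $m$ edges.

A 2-connected series-parallel graph decomposes canonically as a tree of cycles and bonds glued along virtual edges \cite{CE}. (A bond consists of two vertices joined by parallel edges.) The tree depends only on the cycle matroid, and duality interchanges cycles and bonds. We call a node of degree at least 3 a \emph{fork}. A star graph has exactly one fork.

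\subsection{Torus bundles and semi-bundles}\label{sec:semi}

Let $K$ be the orientable $I$-bundle over the Klein bottle, with $\pi_1(K)=\langle g,f : gfg^{-1}=f^{-1}\rangle$. Its boundary torus has basis $f$ and $s=g^2$. The class $f$ is the fiber of a circle bundle over the M\"obius band, and it has order 2 in $H_1(K)$. The class $s$ is the fiber of a Seifert fibration over the disk with invariants $\frac12,-\frac12$. Homeomorphisms of $K$ realize all sign changes of $f$ and $s$.

A Sol manifold is either a torus bundle or a semi-bundle $Z(a,b,c,d)=K\cup K'$, where $K'$ is a copy of $K$ and
\[
f'=af+cs,\qquad s'=bf+ds,\qquad ad-bc=\pm1 .
\]
The entries are nonzero, and we choose signs to make them positive. Interchanging $K$ and $K'$ interchanges $a$ and $d$. We call the semi-bundle \emph{direct} if $ad-bc=1$ and \emph{reverse} otherwise. It is \emph{exceptional} if it is reverse and $c\le\min(a,d)$.

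\begin{prop}\label{prop:sol}
Every Sol manifold other than an exceptional semi-bundle is a twisted face-pairing manifold. If $c>\max(a,d)$, then $Z(a,b,c,d)$ is a twisted double for which $G=1$ and $\Gamma$ is a 2-connected series-parallel graph with exactly two forks, each of degree 3. If it is also reverse, then one fork is a cycle and the other is a bond.
\end{prop}
\begin{proof}
Let $H$ be the orientable $I$-bundle over a surface $F$ with boundary. Let $\beta$ consist of $\partial F$ and lifts of disjoint two-sided curves in $F$. As we travel along an annulus with holes in $F$, passing a curve with coefficient 1 is move (S), and passing a hole with coefficient 1 is move (P). In this way we can change the frame by any matrix $W\in SL_2(\bZ)$ with nonnegative entries. Closing the annulus up to a torus or a Klein bottle gives the torus bundle with monodromy $\pm W$. Every hyperbolic monodromy is conjugate to one of these, with at least one hole.

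For semi-bundles we cap each end of the annulus with one of the following pieces. Each contributes a copy of $K$. We list the frame at the near end of the annulus, found by locating the fiber and the class which is torsion in homology.
\begin{enumerate}
\item[(0)] A M\"obius band. The frame is $(f,s)$.
\item[(1)] A pair of pants with two boundary curves of coefficient $\frac12$. The frame is $(s,f+s)$.
\item[(2)] A boundary curve and a parallel curve, both of coefficient 2. The frame is $(f+s,s)$.
\end{enumerate}
At the far end the sign of $\lambda$ is reversed. So there the three pieces require the frames $(f',s')$, $(s',f'-s')$ and $(f'-s',s')$.

If the semi-bundle is direct, use (0) at both ends. There is a hole because $b>0$. If it is reverse and not exceptional, then by symmetry we may assume that $c>d$. Then $bc\le ad+1\le ac$, so $b\le a$. The frame $(s',f'-s')$ therefore has nonnegative coordinates and determinant 1, and we use (0) and (1).

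Finally suppose that $c>\max(a,d)$. As above $b\le a$ and $b\le d$. Also
\[
c\bigl((c-d)-(a-b)\bigr)=(c-a)(c-d)\pm1\ge0 .
\]
So $s'$ and $f'-s'$ are nonnegative combinations of $s$ and $f+s$. Use (1) at the near end. At the far end use (1) in the direct case and (2) in the reverse case. Then $F$ is planar, and so $G=1$.

The graph begins with two parallel paths of two edges each. Single edges are then added in series or in parallel. The graph is closed up by two more such paths in the direct case, and by two digons in series in the reverse case. Each end gives one fork. In the direct case the forks are distinct, because $s'\ne s$ forces a move (S).
\end{proof}

\subsection{Alternating links}

\begin{prop}\label{prop:alt}
The double branched cover of a link with a connected alternating diagram is a twisted face-pairing manifold. So is the Seifert manifold over $\RP^2$ with invariants $r,-r$, for every rational $r\in(0,1)$.
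\end{prop}
\begin{proof}
Flatten the half-twisted bands of a checkerboard surface to obtain a connected planar surface $F$. The exterior of $F$ is a handlebody $H$. The double cover of $S^3$ branched over $\partial F$ is the double of $H$, and $\partial H$ covers $F$. Arcs across the bands lift to disjoint curves in $\partial H$. Restoring a half twist is surgery on the corresponding curve with coefficient $\pm1$. The signs all agree because the diagram alternates. This proves the first statement.

For the second we use a known alternating diagram; compare \cite{thistle}. Write $r=p/(p+q)$ in lowest terms. Place an alternating diagram of the rational tangle of slope $p/q$ inside a sphere $\Sigma$, and place its reflection outside. The four connecting strands are alternately over at both ends and under at both ends. Add a circle $R$ along the equator of $\Sigma$ which passes over the strands of the first kind and under the others. The new diagram is connected and alternating.

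We may take $R$ in $\Sigma$, where it has slope $\pm1$ independently of $p/q$. If the slope were 1, then the link for $p/q=1$ would be split, which is impossible for a connected alternating diagram. So the slope is $-1$. The link is thus a Montesinos link with two rational tangles and one ring around the band. By \cite{montesinos} its double cover is Seifert fibered over $\RP^2$, with fibers covering the curves of slope $-1$. Each tangle gives a singular fiber with invariant $\pm p/(p+q)$ modulo 1. Reflection in $\Sigma$ lifts to a fiber-preserving map which reverses orientation, so $e=0$.
\end{proof}

\section{Correction terms}

\subsection{Regular lattices}

Lattices are integral and positive definite. Let $\Char(L)\subseteq L^*$ be the set of characteristic covectors of a lattice $L$. Then $\Char(L)/2L$ is a torsor over $L^*/L$. Let $d_L$ be the function on this torsor which assigns to a class the minimum of $(\xi^2-\rk L)/4$. A covector attaining the minimum is \emph{short}. For a rational homology sphere $M$, let $d_M$ be the correction term function \cite{OSgraded} on the torsor of spin$^c$ structures. We write $\cong$ when two such functions correspond under an isomorphism of torsors.

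A vector in $\bZ^n$ is \emph{small} if its coordinates are $0$ or $\pm1$, and it is a \emph{sign vector} if they are all $\pm1$. A primitive sublattice $L\subseteq\bZ^n$ is \emph{regular} if every class of $L/2L$ contains a small vector. Equivalently, every nonzero vector of minimal support is a multiple of a small vector. These are Tutte's regular chain groups \cite{tutte}. They include the cut lattice $C(\Gamma)$ of a graph, and $L^\perp$ is regular if $L$ is. In a regular lattice the small vectors are exactly the vectors of least norm in their classes modulo $2L$.

Take the finest partition of the coordinates along which $L$ splits as a direct sum, and call the pieces \emph{blocks}. A block with one coordinate is \emph{trivial}, and deleting it does not change $d_L$. The other blocks have determinant greater than 1. The blocks of $C(\Gamma)$ are the blocks of $\Gamma$, the trivial ones being the loops and bridges.

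Orthogonal summands of a regular lattice have disjoint supports. Indeed, if $x$ and $y$ are small vectors in the two summands, then both $x\pm y$ have least norm in their class, and so both are small.

The next lemma adapts Greene's argument for graphs \cite{greene}.

\begin{lem}\label{lem:rigid}
Let $L\subseteq\bZ^n$ be regular.
\begin{enumerate}
\item[i)] The short covectors of $L$ are exactly the restrictions of sign vectors. Moreover $d_{L^\perp}\cong-d_L$.
\item[ii)] If $d_\Lambda\cong d_L$, then $\Lambda$ embeds in some $\bZ^m$ as a regular lattice with the same nontrivial blocks as $L$, up to a signed permutation of coordinates.
\end{enumerate}
\end{lem}
\begin{proof}
A sign vector has least norm among vectors with odd coordinates, so its restriction is short. Conversely, extend a short covector to a vector $\eta$ with odd coordinates and least norm. Then $|\eta\cdot z|\le z^2$ for all $z\in L\cup L^\perp$. Change signs so that $\eta$ is positive. By the Farkas lemma, each coordinate lies in the support of a nonnegative vector $z$ of minimal support in $L$ or in $L^\perp$. Taking $z$ small shows that this coordinate of $\eta$ is 1.

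Greene's gluing proposition \cite[Section 2.4]{greene} states the following. Two lattices have opposite functions $d$ if and only if they embed as complementary primitive sublattices of some $\bZ^m$ so that all short covectors of one, equivalently of both, extend to sign vectors. This completes i), and it gives such an embedding of $\Lambda$ and $L^\perp$.

In both embeddings of $L^\perp$, the restrictions of sign vectors are exactly the short covectors. So the two embeddings induce the same $\ell^1$ norm. A vector $z$ is small exactly when $\|z\|_1=z^2$, so they have the same small vectors. These span $L^\perp\otimes\bQ$, and so every nonzero coordinate function in either embedding is a primitive linear form. A sum of absolute values of primitive forms determines the forms up to sign and order, by the jumps in its gradient. Thus the embeddings agree up to a signed permutation and zero coordinates. Taking orthogonal complements gives ii).
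\end{proof}

We call a rational homology sphere $M$ \emph{$d$-regular} if $d_M\cong d_L$ for a regular lattice $L$. By Lemma~\ref{lem:rigid} this does not depend on the orientation. We recall that $d_M\cong d_\Lambda$ if $M$ bounds a positive definite linear or star-shaped plumbing as in Section~\ref{sec:seifert} with lattice $\Lambda$ \cite[Corollary 1.5]{OSplumbed}. Both functions are additive under sums.

\begin{lem}\label{lem:star}
Suppose that $S(e_0;r_1,\dots,r_k)$ has $e>0$, $k\ge3$ and a spherical or Euclidean base orbifold. If it is $d$-regular, then $e_0\ge k$.
\end{lem}
\begin{proof}
Suppose that $e_0<k$. Then either $k=3$ and $e_0=2$, or $k=4$, $e_0=3$ and all $r_i$ equal $\frac12$. Let $q$ be the form obtained from the plumbing lattice $\Lambda$ by lowering every noncentral weight to 2. Then $q$ is positive definite. In the first case it is a root lattice of type $D$ or $E$, because a leg of multiplicity $m$ has at most $m-1$ vertices and $e>0$. In the second case it is the form of $\Lambda$ itself.

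Let $v_0$ be the central vertex, with neighbors $v_1,\dots,v_k$. Let $y\equiv v_i+v_j$ modulo $2\Lambda$, where $1\le i<j$. Then $q(y)$ is a positive multiple of 4, and so
\[
y^2\ge4+(v_i^2-2)+(v_j^2-2)=(v_i\pm v_j)^2 .
\]
Hence in the regular embedding of $\Lambda$ given by Lemma~\ref{lem:rigid}, both $v_i\pm v_j$ are small. So $v_1,\dots,v_k$ have disjoint supports. The support of $v_0$ meets all of them, and so $e_0=v_0^2\ge k$, a contradiction.
\end{proof}

\subsection{The graph of a twisted double}\label{sec:graph}

Let $\kappa(\Gamma)$ denote the number of spanning trees of $\Gamma$.

\begin{thm}\label{thm:graph}
Suppose that $M=M(H,\beta)$ is a rational homology sphere. Then $N$ is a rational homology sphere $\widehat N$ with open balls removed, and
\[
|H_1(M)|=\kappa(\Gamma)\,|H_1(N)|^2 .
\]
If $H_1(N)=0$, then $d_M\cong d_{C(\Gamma)}$, and so $M$ is $d$-regular.
\end{thm}
\begin{proof}
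Since $b_1(N)=0$, the components of $\partial N$ are spheres. They correspond to the vertices of $\Gamma$, they generate $H_2(N)$, and their classes in $\bZ^n$ are the vertex cuts. So $H_2(X)=C(\Gamma)$, which has determinant $\kappa(\Gamma)$. The formula follows from the exact sequence
\[
0\to H_2(X)\to H^2(X)\to H_1(M)\to H_1(X)\to0 .
\]

Suppose that $H_1(N)=0$. Then the spin$^c$ structures on $M$ form the torsor $\Char(C(\Gamma))/2C(\Gamma)$. Let $N_0\supseteq N$ be $\widehat N$ with only one ball removed. The double of $N_0\times I$ is a homology 4-sphere. So \eqref{eq:embed} embeds $X$ in a closed 4-manifold with lattice $\bZ^n$, inducing the given inclusion of $C(\Gamma)$.

A positive definite 4-manifold with rational homology sphere boundary satisfies $4d\le c_1^2-b_2$ \cite[Theorem 9.6]{OSgraded}. Apply this to $X$ and its complement, with $c_1$ a sign vector. The two left sides have sum 0, and so do the two right sides. Hence both are equalities. By Lemma~\ref{lem:rigid} every spin$^c$ structure on $M$ arises in this way, from a short covector.
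\end{proof}

We will use this theorem as follows. Suppose that $G$ is finite, and let $\wt M$ and $\wt\Gamma$ come from the universal cover of $N$. Then $\wt M$ is a $d$-regular rational homology sphere. The group $G$ acts freely on the vertices and edges of $\wt\Gamma$, with quotient $\Gamma$. It also acts freely on $S^3$, so it is not a noncyclic dihedral group \cite{milnor}; here we count $\bZ_2^2$ as dihedral.

Suppose further that $\wt M$ has a second description from Section~\ref{sec:building}, with trivial group and 2-connected series-parallel graph $\Gamma_0$. By Lemma~\ref{lem:rigid}, the graph $\wt\Gamma$ has exactly one nontrivial block $B$. Its cycle matroid is that of $\Gamma_0$ or of the dual of $\Gamma_0$. The group $G$ preserves $B$ and acts on its tree of cycles and bonds. Loops and bridges of $\wt\Gamma$ project to loops and bridges of $\Gamma$.

\subsection{Klein bottles}\label{sec:klein}

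Let $M=K\cup Y$ be a rational homology sphere, and let $M_0$ be the Dehn filling of $Y$ along $f$. Attach a 2-handle to $M\times I$ along $f$, with the framing given by $\partial K$. The new boundary is $(S^2\times S^1)\#M_0$, and a 3-handle completes a cobordism $V$ from $M$ to $M_0$.

The group $H_1(M)$ is obtained from $H_1(Y)\oplus\bZ g$ by the relations $2f=0$ and $s=2g$, and $f$ has infinite order in $H_1(Y)$. So $f$ has order 2 in $H_1(M)$, and $H_1(V)=H_1(M)/\langle f\rangle$ contains $H_1(M_0)$ with index 2. Also $H_2(V)=0$, so $V$ is a rational homology cobordism.

It follows that the spin$^c$ structures which extend over $V$ form a subtorsor $\mathcal S$ of index 2 for $M$. Those of $M_0$ form the quotient of $\mathcal S$ by an element $\varphi$ of order 2. By invariance of correction terms, $d_M|_{\mathcal S}$ is the pullback of $d_{M_0}$.

\begin{lem}\label{lem:klein}
Suppose that $d_M\cong d_L$ with $L\subseteq\bZ^n$ regular. Then $d_{M_0}\cong d_{L_0}$ for a regular lattice $L_0$ of rank $\rk L-1$. If $L$ has only one block, then $L_0$ has at most two blocks.
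\end{lem}
\begin{proof}
Represent $\varphi$ by $x/2\in L^*$, where $x\in L$ is small. It acts on covectors by $\xi\mapsto\xi-x$. Norms in one class agree modulo 8, and $d_L$ is $\varphi$-invariant on $\mathcal S$. So classes in $\mathcal S$ satisfy
\begin{equation}\label{eq:cong}
2\xi\cdot x\equiv x^2\pmod 8 .
\end{equation}
Since $\xi\cdot x\equiv x^2$ modulo 2, it follows that 4 divides $x^2$. Since $x\notin2L$, at most half of all classes satisfy \eqref{eq:cong}. So \eqref{eq:cong} defines $\mathcal S$.

There are sign vectors whose products with $x$ are $x^2$ and $x^2-2$, and one of them restricts to a covector $\xi$ satisfying \eqref{eq:cong}. This $\xi$ is short, so invariance gives $(\xi-x)^2\ge\xi^2$. Hence $x^2\ge2\xi\cdot x\ge2x^2-4$, and so $x^2=4$.

Thus $u=x/2$ is a unit vector in the lattice $L'=L+\bZ u$, and $\mathcal S=\Char(L')/2L$. Therefore $d_{M_0}\cong d_{L'}$. Write $L'=\bZ u\oplus L_0$. Then $d_{M_0}\cong d_{L_0}$.

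In this paragraph we embed $L_0$ in $\bZ^{n-2}$. Since $L$ is primitive and $x\cdot L\subseteq2\bZ$, the vector $x$ is congruent modulo 2 to a vector $y\in L^\perp$, which we take to be small. After a signed permutation, $y=(1,1,1,1,0,\dots)$ and $x=(1,1,-1,-1,0,\dots)$. The vectors $y/2$, $u$, $\frac12(1,-1,1,-1)$ and $\frac12(1,-1,-1,1)$ are an orthonormal basis of $\bR^4$. In this basis, the orthogonal projection of $L$ onto $L_0$ is
\[
\pi(z)=(z_1+z_3,\ z_1+z_4,\ z_5,\dots,z_n).
\]
If $w\in\bZ^{n-2}$ lies in $L_0\otimes\bQ$, then $w$ or $w+u$ lies in $\bZ^n$, hence in $L$. So $L_0$ is primitive.

Every class of $L_0/2L_0$ contains $\pi(z)$ for a small $z$. If $z_1,\dots,z_4$ are all nonzero, replace $z$ by a small vector congruent to $z+x$. Since $z\cdot y=0$, now $z_1,\dots,z_4$ are all zero except possibly for one $1$ and one $-1$. So $\pi(z)$ is small, and $L_0$ is regular.

Finally, consider a block of $L_0$ containing neither of the first two coordinates. Its vectors lie in $L\otimes\bQ$ and in $\bZ^n$, hence in $L$, and so it splits off from $L$. This proves the last statement.
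\end{proof}

\begin{lem}\label{lem:oneblock}
Suppose in addition that $|H_1(M)|>4$, and that $M$ is either a Sol semi-bundle or a Seifert manifold over $\RP^2$ with fiber $f$. Then $L$ has exactly one nontrivial block.
\end{lem}
\begin{proof}
These manifolds are L-spaces \cite{BGW}. By Rustamov's theorem (\cite[Theorem 3.4]{rustamov}; see also \cite{GW}), $d_M$ is then twice the Turaev torsion plus a constant. So the Fourier coefficient of $d_M$ at a nontrivial character $\chi$ of $H_1(M)$ is nonzero whenever the twisted homology $H_*(M;\chi)$ vanishes \cite{turaev}.

This homology vanishes if $\chi(f)=-1$. In the Seifert case every fiber is acyclic. In the Sol case the splitting torus is acyclic, and hence by transfer so are $K$ and $K'$.

Suppose that $L$ has two or more nontrivial blocks. Then $H_1(M)=A_1\oplus A_2$ with both summands nontrivial, and $d_M$ is a sum of functions of the two factors. So every $\chi$ with $\chi(f)=-1$ is trivial on $A_1$ or on $A_2$. We may assume that $f$ has a nonzero component in $A_1$. Each nontrivial character of $A_2$ then has $|A_1|/2$ extensions with $\chi(f)=-1$, and they must all be trivial on $A_1$. So $|A_1|=2$, and all nontrivial characters of $A_2$ take the value $-1$ on one element. This forces $|A_2|=2$, contrary to $|H_1(M)|>4$.
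\end{proof}

\section{The classification}

Whenever $M$ is assumed to be a twisted face-pairing manifold, we write $M=M(H,\beta)$ and use the notation of Sections~\ref{sec:four} and \ref{sec:graph}.

\subsection{Spherical manifolds}

Let $T^*$, $O^*$ and $I^*$ be the binary polyhedral groups.

\begin{thm}\label{thm:spherical}
A spherical 3-manifold is a twisted face-pairing manifold if and only if its fundamental group is none of the following:
\begin{gather*}
T^*\times\bZ_m\quad(m=1,5),\qquad O^*\times\bZ_m\quad(m=1,5,7,11),\\
I^*\times\bZ_m\quad(m=1,7,11,13,17,19,23,29).
\end{gather*}
\end{thm}
\begin{proof}
Lens spaces and prism manifolds fiber over $S^2$ and $\RP^2$, respectively, with a single positive invariant. So Proposition~\ref{prop:seifert} applies to them. Every other spherical manifold is $S(e_0;r_1,r_2,r_3)$ with $e_0\ge2$ and multiplicities $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. Proposition~\ref{prop:seifert} applies if $e_0\ge3$, and it applies to $S(2;\frac12,\frac13,\frac23)$.

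Fourteen manifolds remain, all with $e_0=2$. For the three triples of multiplicities, the orders of $H_1$ are
\[
3,15;\qquad 2,10,14,22;\qquad 1,7,11,13,17,19,23,29 .
\]
These are the manifolds in the statement. Every one of these orders is squarefree. If such a manifold were a twisted double, then Theorem~\ref{thm:graph} would give $H_1(N)=0$ and make it $d$-regular. This contradicts Lemma~\ref{lem:star}.
\end{proof}

\subsection{Euclidean and $\mathbf H^2\times\bR$ manifolds}

\begin{thm}\label{thm:flat}
A closed Euclidean or $\mathbf H^2\times\bR$ manifold is a twisted face-pairing manifold if and only if it is Seifert fibered over $\RP^2$ with exactly two singular fibers.
\end{thm}
\begin{proof}
These manifolds have $e=0$, so sufficiency is Proposition~\ref{prop:alt}.

Let $M$ be such a twisted face-pairing manifold. By Corollary~\ref{cor:cup}, $b_1(M)=0$. So the base is $\RP^2$, with $k\ge2$ singular fibers. By the same corollary and Theorem~\ref{thm:four}, every finite cover of $\widehat N$ has $b_1=0$. A closed 3-manifold with infinite fundamental group has a finite cover with $b_1>0$ \cite{agol}. So $G$ is finite.

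The $d$-regular manifold $\wt M$ also has $e=0$ and base $\RP^2$, say with $l\ge2$ singular fibers. Let $K\subseteq\wt M$ lie over a M\"obius band. The filling $M_0$ of Section~\ref{sec:klein} is a connected sum of $l$ nontrivial lens spaces, so $|H_1(\wt M)|>4$. By Lemmas~\ref{lem:oneblock} and \ref{lem:klein}, its correction terms are those of a regular lattice with at most two blocks. By Lemma~\ref{lem:rigid} this lattice has at least $l$ blocks. So $l=2$.

Hence the base orbifold of $\wt M$ has Euler characteristic in $(-1,0]$, and so does that of $M$. This gives $k\le3$. If $k=3$, then the multiplicities are $(2,2,m)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. But three reduced fractions with these denominators never have an integer sum, whereas $e=0$. So $k=2$.
\end{proof}

\subsection{Nil manifolds}

\begin{thm}\label{thm:nil}
A closed Nil manifold is a twisted face-pairing manifold if and only if it is none of
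\begin{gather*}
M_1=S(2;\tfrac13,\tfrac13,\tfrac13),\quad M_2=S(2;\tfrac12,\tfrac14,\tfrac14),\quad M_3=S(2;\tfrac12,\tfrac13,\tfrac16),\\
M_4=S(2;\tfrac12,\tfrac13,\tfrac56),\quad M_5=S(2;\tfrac12,\tfrac23,\tfrac16).
\end{gather*}
\end{thm}
\begin{proof}
Orient the manifold so that $e>0$. Over the torus or Klein bottle it has the single invariant $e$. Over $\RP^2$ it has invariants $\frac12$ and $e-\frac12$, with $e$ an integer. Over $S^2$ the multiplicities are $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, and $e_0\ge k-1$. Proposition~\ref{prop:seifert} covers every case except $M_1,\dots,M_5$.

Suppose that one of these five is a twisted double $M$. We first show that $G$ is finite. By Theorem~\ref{thm:four} it is a proper quotient of $\pi_1(M)$. A nontrivial normal subgroup of $\pi_1(M)$ contains a power of the fiber, so $G$ is virtually $\bZ^j$ with $j\le2$. The corresponding cover of $M$ has $b_1=j$. It is a Nil manifold with orientable base, so $j\ne1$. No closed 3-manifold has group $\bZ^2$, so $j=0$.

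Now $\wt M$ is $d$-regular and has base $S^2$. By Lemma~\ref{lem:star} it satisfies $e_0\ge k$. So $G\ne1$, and $\wt M$ has a star graph. The group $G$ preserves the unique fork of the block $B$ and acts freely on the vertices of this fork. Hence it has order 2 or embeds in a dihedral group, and so it is cyclic. Let $m$ be its order.

The orders of $H_1(M_i)$ are $27,32,36,12,24$, and $m^2$ divides $|H_1(M)|$. In every case it follows that $m$ divides one of the multiplicities. So the fiber maps trivially to $G$, and the cover is pulled back from a cyclic cover of the base by a sphere. Such a cover is totally branched over two cone points, whose orders are divisible by $m$. It multiplies $e_0$ and these two invariants by $m$, and it repeats the third invariant $m$ times. The table lists all possibilities, with the number of edges of the star graph.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|l|c}
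\text{row}&M&m&\wt M&\text{edges}\\ \hline
1&M_1&3&S(4;\frac13,\frac13,\frac13)&10\\
2&M_2&2&S(4;\frac12,\frac12,\frac12,\frac12)&8\\
3&M_2&2&S(3;\frac12,\frac14,\frac14)&10\\
4&M_2&4&S(6;\frac12,\frac12,\frac12,\frac12)&10\\
5&M_3&2&S(3;\frac13,\frac13,\frac13)&9\\
6&M_3&3&S(5;\frac12,\frac12,\frac12,\frac12)&9\\
7&M_4&2&S(2;\frac13,\frac13,\frac23)&\\
8&M_5&2&S(3;\frac13,\frac23,\frac23)&9
\end{array}
\]
Row 7 violates $e_0\ge k$. In rows 1, 4, 5 and 8, $m$ does not divide the number of edges of $B$. In row 3 the star graph has 5 vertices and its dual has 7, so $B$ has no free involution.

In rows 2 and 6, Theorem~\ref{thm:graph} gives $\kappa(\Gamma)=8$ and $\kappa(\Gamma)=4$. But apart from loops and bridges, $\Gamma$ has at most 4 and 3 edges. So $\kappa(\Gamma)$ is at most 6 and 3. Every row is therefore impossible.
\end{proof}

\subsection{Sol manifolds}

\begin{thm}\label{thm:sol}
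A closed Sol manifold is a twisted face-pairing manifold if and only if it is not an exceptional semi-bundle.
\end{thm}
\begin{proof}
Sufficiency is Proposition~\ref{prop:sol}. For necessity we begin with an observation:
\begin{equation}\label{eq:cad}
\text{if $Z(a,b,c,d)$ is $d$-regular, then $c\ge\max(a,d)$.}
\end{equation}
Indeed, the filling of $K$ along $f'$ is $d$-regular by Lemma~\ref{lem:klein}. If $c<a$, then this filling is $S(2;\frac12,\frac12,1-c/a)$, contrary to Lemma~\ref{lem:star}. By symmetry $c\ge d$ as well.

Now suppose that an exceptional semi-bundle $M=Z(a,b,c,d)$ is a twisted double. Let $T=\langle f,s\rangle$, so that $\pi_1(M)/T$ is the infinite dihedral group $D_\infty$. The monodromy acts irreducibly on $T\otimes\bQ$. So every nontrivial normal subgroup of $\pi_1(M)$ meets $T$ in a subgroup of finite index. By Theorem~\ref{thm:four}, $G$ is finite or virtually $\bZ$. In the second case $\widehat N=\RP^3\#\RP^3$, and $G=\pi_1(M)/T$.

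In the next two paragraphs we exclude $G=D_\infty$. Consider the double cover of $M$ which is trivial over $K'$ and unwraps $K$ to a thickened torus. It consists of two copies of $K'$, in which $af+cs$ and $-af+cs$ are torsion. So it is a rational homology sphere. It is induced from $N$. Both $X$ and its double cover $X_2$ are positive definite with $b_1=b_3=0$, so each has signature one less than its Euler characteristic. Hence $\sigma(X_2)-2\sigma(X)=1$. The cover extends to a cover $V_2$ of the cobordism $V$ of Section~\ref{sec:klein}, and it is trivial over $M_0$. Cap off $M_0$ with any 4-manifold. Signature is multiplicative for covers of closed manifolds and $\sigma(V)=0$, so $\sigma(V_2)=-1$. The same holds with $K$ and $K'$ interchanged.

The cobordism $V_2$ consists of 3-handles and two 2-handles attached along parallel copies of $f$. So its signature is minus the sign of the linking number of $f$ with its pushoff in the torus. Since $2af=(af+cs)-(-af+cs)$, this linking number is $\theta(f\cdot s)c/2a$. Here $f\cdot s=\pm1$ is computed in the oriented torus $\partial K$, and $\theta$ is a universal sign. At the other end, $f=\pm(df'+c(-s'))$ and the torus has the opposite orientation. So $f\cdot s$ is replaced by
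\[
-f'\cdot(-s')=(ad-bc)\,f\cdot s=-f\cdot s .
\]
The two signatures are therefore opposite, a contradiction.

So $G$ is finite, and $\wt M$ is a $d$-regular semi-bundle $Z(\tilde a,\tilde b,\tilde c,\tilde d)$. The hypothesis is symmetric in $K$ and $K'$, so we may assume that the end $\wt K$ of $\wt M$ covers $K$. Its boundary has basis $\tilde f=pf$ and $\tilde s=qs$, with $q$ odd. The group $\pi_1(\wt M)$ is normal and contains an element which inverts $f$. So it contains $f^2$, and $p\le2$.

The image of $\pi_1(\wt M)$ in $D_\infty$ has index 1 or 2. If the index is 1, then $|G|=pq$, and $\tilde f'$ and $\tilde s'$ are multiples of $f'$ and $s'$. If the index is 2, then $|G|=2pq$. In this case $\tilde f'$ is the image of $\tilde f$ under the reflection which fixes $s'$ and negates $f'$, so $\tilde f'=\pm p(df'+cs')$.

Let $t$ be the slope of $\tilde f'$ in the basis $f,s$. For index 1 we have $t=c/a\le1$. For index 2 we have $d/b<t<c/a\le1$. By \eqref{eq:cad}, $1\le\tilde c/\tilde a=pt/q$. So $q=1$, and either $G=1$ or $p=2$.

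Suppose that $G=1$. Then \eqref{eq:cad} gives $a=c=d$, and so $M=Z(1,2,1,1)$. Here $H_1(M)=\bZ_2\oplus\bZ_2\oplus\bZ_4$ and $M_0=\pm L(4,1)$. Orient $M$ so that $M_0$ has the correction terms of the rank one lattice $\langle4\rangle$. By Lemma~\ref{lem:oneblock}, $d_M\cong d_L$ for a regular lattice $L$ with one block. By Lemmas~\ref{lem:klein} and \ref{lem:rigid}, $L_0$ consists of $\langle4\rangle$ and at most one trivial block. So $\rk L\le3$. Since $L^*/L\cong H_1(M)$, the rank is 3 and the form on $L$ is twice an integral form of determinant 2. By Hermite's bound, a ternary form of determinant 2 represents 1. So $L$ splits orthogonally and has more than one block, a contradiction.

Finally suppose that $p=2$. Then $|G|=2$ and $\tilde c=2c$, or $|G|=4$ and $\tilde c=4cd$. Since $\tilde c>1$ is prime to $\tilde a$ and $\tilde d$, statement \eqref{eq:cad} gives $\tilde c>\max(\tilde a,\tilde d)$. By Proposition~\ref{prop:sol} and Section~\ref{sec:graph}, the block $B$ has exactly two forks, each of degree 3.

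If $|G|=4$, then $G$ is cyclic, and it fixes the midpoint of the path joining the forks. It cannot preserve a pair of vertices of $B$, so this midpoint is neither an edge of the tree nor a bond. Hence it is a cycle, and $G$ acts on it by rotations. But then $G$ cannot preserve the pair of virtual edges which lie on the path.

If $|G|=2$, then $\wt M$ is reverse, so exactly one fork is a cycle. The generator of $G$ preserves this cycle and the virtual edge pointing toward the other fork. It fixes no vertex, so it reflects the cycle and preserves exactly one more edge. This edge is virtual, because $G$ acts freely on the edges of $B$. But then the third virtual edge is preserved too. This contradiction completes the proof.
\end{proof}

\section{Examples}\label{sec:examples}

We end with the two geometries which we have not classified. Proposition~\ref{prop:seifert} gives infinitely many twisted face-pairing manifolds with $\wt{SL_2}$ geometry. The surgeries on the figure eight knot in \cite[Example 7.2]{heegaard} give infinitely many hyperbolic ones. Here are manifolds which do not occur.

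\begin{ex}
Suppose that an integral homology sphere $M$ is a twisted face-pairing manifold. By Theorem~\ref{thm:graph}, $H_1(N)=0$ and $\kappa(\Gamma)=1$. So all blocks of $\Gamma$ are trivial, and $d_M=0$.

The Brieskorn spheres $\Sigma(2,3,6n-1)$ have correction term $\pm2$ \cite{OSgraded}, and so none of them occurs. For $n\ge2$ they have $\wt{SL_2}$ geometry. In contrast, $\Sigma(2,3,7)$ does occur \cite[Example 7.2]{heegaard}.

Every homology sphere is homology cobordant to a hyperbolic one \cite{myers1}. Applying this to connected sums of copies of the Poincar\'e sphere, we obtain infinitely many hyperbolic homology spheres which do not occur.
\end{ex}

\begin{ex}
Let $E$ be the Euclidean torus bundle with monodromy of order 6, so that $H_1(E)=\bZ$. For $b\ge1$ let $E_b$ be the connected sum of $E$ and $b-1$ copies of $S^2\times S^1$. By \cite{myers2}, $E_b$ contains a null-homotopic knot with hyperbolic complement. Surgery on it with coefficient $1/n$ yields infinitely many hyperbolic manifolds with first homology $\bZ^b$. Each maps with degree one to $E_b$ \cite{BW}, and hence to $E$. By Corollary~\ref{cor:cup}, none of them is a twisted face-pairing manifold. So hyperbolic manifolds are missed for every value of the first Betti number.
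\end{ex}

\end{document}
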